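\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bw}{{\bf w}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf Irreducible $\phi$-coordinated modules for quantum\\[2mm]
vertex algebras of Ding-Iohara type}
\end{center}
\begin{center}
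Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Li, Tan and Wang attached a weak quantum vertex algebra $V_{\A(h)}$ to each power series $h$ with $h(t)h(-t)=1$.
For $h(t)=g(e^t)$ with $g$ rational, they identified its $\phi$-coordinated modules with the restricted modules
for a Ding-Iohara algebra $\tA(g)$. We determine the module category for all remaining $h$, and we study the
irreducible modules for every $h$, without assuming a grading. Let $g$ be nonconstant, of order $l$ at the origin
and with $d$ zeros in $\C^\times$. For $|l|\le d$ we list all irreducible modules. For $|l|>d$ we prove that the
classification problem is wild, even for $\N$-graded modules with finite-dimensional homogeneous subspaces.
For every $g$ we also compute the Zhu-type algebra which governs the $\N$-graded modules. This answers a question
left open by Li, Tan and Wang.
\end{abstract}

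\section{Introduction}

The subject of this paper is the representation theory of two families of algebras introduced by Li, Tan and Wang
\cite{LTW}. Given a rational function $g$ with $g(z)g(1/z)=1$, the algebra $\tA(g)$ is generated by the coefficients of
three series $a(z)=\sum_{n\in\Z}a_nz^{-n}$, $a=E,F,\Psi$, with relations
\begin{align}
E(z)E(w)&=\iota_{w,z}(g(w/z))E(w)E(z), & F(z)F(w)&=\iota_{w,z}(g(z/w))F(w)F(z),\label{R1}\\
\Psi(z)E(w)&=\iota_{w,z}(g(w/z))E(w)\Psi(z), & \Psi(z)F(w)&=\iota_{w,z}(g(z/w))F(w)\Psi(z),\label{R2}\\
[E(z),F(w)]&=\delta(w/z)\Psi(w), & [\Psi(z),\Psi(w)]&=0.\label{R3}
\end{align}
Given $h(t)\in\C[[t]]$ with $h(t)h(-t)=1$, the weak quantum vertex algebra $V_{\A(h)}$ is generated by vectors
$e,f,\psi$ whose vertex operators satisfy
\begin{equation}\label{RV}
\begin{aligned}
e(z)e(w)&=h(w-z)e(w)e(z), & f(z)f(w)&=h(z-w)f(w)f(z),\\
\psi(z)e(w)&=h(w-z)e(w)\psi(z),\quad & \psi(z)f(w)&=h(z-w)f(w)\psi(z),\\
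[e(z),f(w)]&=z^{-1}\delta(w/z)\psi(w), & [\psi(z),\psi(w)]&=0.
\end{aligned}
\end{equation}
The first family is a level zero variant of the algebras of Ding and Iohara \cite{DI}. The second belongs to Li's
theory of quantum vertex algebras \cite{Li1}, which grew out of the work of Etingof and Kazhdan \cite{EK}.

The two families are linked by Li's $\phi$-coordinated modules \cite{Li2}, where $\phi(z,t)=ze^t$. The main theorem of
\cite{LTW} says that for $h(t)=g(e^t)$, the $\phi$-coordinated $V_{\A(h)}$-modules are the restricted $\tA(g)$-modules.
Irreducible modules are treated there under two assumptions: the module $W$ is $\N$-graded, and $\alpha=g(0)$ is finite
and nonzero. In that case $W$ is determined by $W[0]$, which is an irreducible module for an algebra $A[\alpha]$ on three
generators. It was left open which $A[\alpha]$-modules occur (see \cite[Remark 5.12]{LTW}).

Quantum vertex algebras have since been constructed by means of vertex bialgebras \cite{JKLT}, and they have been
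associated to quantum affinization algebras \cite{K1}, to quantum toroidal $\mathfrak{gl}_N$ \cite{CHKT}, and to quantum
affine algebras at roots of unity \cite{K2}. There is also an analogue of Zhu's theory \cite{Zhu} for $\phi$-coordinated
modules, developed in \cite{Li3} for algebras with a constant $\mathcal S$-map. To our knowledge, however, \cite{LTW}
remains the only work on the irreducible $\phi$-coordinated $V_{\A(h)}$-modules.

Here we remove both assumptions, and we allow $h$ to be arbitrary. If $h$ is not a rational function of $e^t$, we show that
the $\phi$-coordinated modules are the restricted modules for a degenerate algebra which does not depend on $h$, and that
only the trivial module is irreducible. Suppose now that $h(t)=g(e^t)$. Let $l\in\Z$ be the order of $g$ at $0$, and let
$d$ be the number of zeros of $g$ in $\C^\times$, counted with multiplicity. For nonconstant $g$ we prove the following
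trichotomy (Theorem \ref{main}).
\begin{itemize}
\item If $|l|<d$, or if $|l|=d$ and $g(1)=-1$, then only the trivial module is irreducible.
\item If $|l|=d$ and $g(1)=1$, then the nontrivial irreducible modules form an explicit family of bosonic Fock modules.
\item If $|l|>d$, then the problem is wild: the irreducible modules of any countably generated algebra occur as the degree
zero subspaces of irreducible $\N$-graded modules.
\end{itemize}
The two constant functions lead to classical objects, namely fermionic Fock modules for $g=-1$ and modules for Weyl
algebras for $g=1$.

In addition, for every $g$ we put the irreducible $\N$-graded modules in bijection with the irreducible modules for an
explicit algebra $Z(g)$, which depends only on $l$, $d$ and $g(1)$. It follows that the question of \cite{LTW} has a
positive answer exactly when $g$ is constant or $\alpha\ne\pm1$. In particular, the answer is negative for the motivating
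example $g(z)=\prod_{j=1}^3(1-q_j^{-1}z)/(1-q_jz)$ with $q_1q_2q_3=1$ and all $q_j\ne1$. We stress that these results
concern the relations (\ref{R1})--(\ref{R3}) with the expansions indicated. They do not apply to quantum toroidal
$\mathfrak{gl}_1$, where denominators are cleared and there are two Cartan currents.

Our main tool is a description of products of currents by symmetric series subject to wheel conditions. This idea goes back
to Feigin and Stoyanovsky \cite{FS}, Feigin and Odesskii \cite{FO} and Enriquez \cite{En}; see \cite{N2} for general
structure functions. The inequalities which define $Z(g)$ resemble the slope conditions for shuffle algebras \cite{N1}.
The operators $\Gamma^\pm(z)$ below are trigonometric analogues of the twisting operators of \cite[Section 4]{LTW}, and
the vertex operators on our Fock modules are of the kind used in \cite{FJ, J}.

The plan of the paper is the following. Section 2 fixes notation and collects the results that we quote. In Section 3 we
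construct a universal restricted module and prove a degree estimate. Section 4 treats the range $|l|\le d$. In Section 5 we
compute $Z(g)$ and treat the range $|l|>d$. In Section 6 we deal with general $h$ and state the main theorem.

\section{Preliminaries}

In this section we set up notation and state what we need from \cite{Li2} and \cite{LTW}. For the basic properties of weak
quantum vertex algebras we refer to \cite{Li1}.

We work over $\C$. We write $\N=\{0,1,2,\dots\}$ and $\delta(z)=\sum_{n\in\Z}z^n$, and $\iota_{w,z}$ denotes expansion in
$\C((w))((z))$. A {\em field} on a vector space $W$ is an element of $\Hom(W,W((z)))$. A product of fields
$a_1(z_1)\cdots a_r(z_r)$ maps $W$ to $W((z_1))\cdots((z_r))$. This is a vector space over $\C((z_1))\cdots((z_r))$, so
nonzero scalar factors may be cancelled in it. It contains $W((z_1,\dots,z_r))$, the space of series whose exponents are
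bounded below.

\begin{definition}
A {\em $\phi$-coordinated module} for a weak quantum vertex algebra $V$ is a space $W$ with fields $Y_W(v,z)$, linear in
$v\in V$, such that $Y_W({\bf 1},z)=1$ and the following holds. For $u,v\in V$ and all large $k$, the series
$(z-w)^kY_W(u,z)Y_W(v,w)$ lies in $\Hom(W,W((z,w)))$, and
\begin{equation}\label{assoc}
\big((z-w)^kY_W(u,z)Y_W(v,w)\big)\big|_{z=we^t}=(we^t-w)^k\,Y_W(Y(u,t)v,w).
\end{equation}
\end{definition}

If $(z-w)^k[Y(u,z),Y(v,w)]=0$ for some $k$, then by \cite{Li2} (see also \cite[Proposition 2.12]{LTW}) every
$\phi$-coordinated module satisfies
\begin{equation}\label{comm}
[Y_W(u,z),Y_W(v,w)]=\sum_{n\ge0}\frac1{n!}Y_W(u_nv,w)\Big(w\frac{\partial}{\partial w}\Big)^n\delta(w/z).
\end{equation}

A {\em restricted} $\tA(g)$-module is a space with fields $E,F,\Psi$ satisfying (\ref{R1})--(\ref{R3}). The {\em trivial}
module is $\C$ with $E=F=\Psi=0$. The next theorem gathers Theorem 3.8, Proposition 5.7 and Theorem 5.9 of \cite{LTW};
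for the form of (a), see the proof of the last of these.

\begin{thm}\label{LTW}
{\rm(a)} If a weak quantum vertex algebra $K$ is generated by three vectors whose vertex operators satisfy (\ref{RV}),
then there is a homomorphism $V_{\A(h)}\to K$ sending $e,f,\psi$ to these vectors.

{\rm(b)} On a restricted $\tA(g)$-module $W$, the fields $E,F,\Psi$ generate a weak quantum vertex algebra $K_W$ of fields,
and $W$ is a $\phi$-coordinated $K_W$-module with $Y_W(a,z)=a(z)$. The vertex operators of $E,F,\Psi$ on $K_W$ satisfy
(\ref{RV}) with $h(t)=g(e^t)$.

{\rm(c)} For $h(t)=g(e^t)$, the assignment
\begin{equation}\label{dict}
E(z)=Y_W(e,z),\qquad F(z)=Y_W(f,z),\qquad \Psi(z)=Y_W(\psi,z)
\end{equation}
identifies the category of $\phi$-coordinated $V_{\A(h)}$-modules with that of restricted $\tA(g)$-modules.
\end{thm}

Until the end of Section 5 we fix $g$, and ``module'' means restricted $\tA(g)$-module. Put $X^+=E$ and $X^-=F$.
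A {\em word} is a product $X^{c_1}_{k_1}\cdots X^{c_r}_{k_r}$. Its {\em length} is $r$ and its {\em degree} is
$-\sum k_i$. Its {\em type} is $(m,n)$ if it has $m$ letters $E$ and $n$ letters $F$. Since $\Psi_k=[E_k,F_0]$, the submodule
generated by a vector is spanned by its images under words. In particular an irreducible module has countable dimension,
so its endomorphisms are scalars.

Let $l$ be the order of $g$ at $0$, and let $q_1^{-1},\dots,q_d^{-1}$ be the zeros of $g$ in $\C^\times$, with multiplicity.
The poles of $g$ in $\C^\times$ are then $q_1,\dots,q_d$, so
\begin{equation}\label{coprime}
q_iq_j\ne1\qquad\text{for all }1\le i,j\le d.
\end{equation}
Write $g(1)=(-1)^\epsilon$ with $\epsilon\in\{0,1\}$, and set
$$\kappa_\pm=\pm l-d-\epsilon,\qquad P_\pm(z)=(1-z)^\epsilon\prod_{i=1}^d(1-q_i^{\pm1}z).$$
Comparing divisors and values at $1$, we find
\begin{equation}\label{fact}
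g(z^{\pm1})=z^{\kappa_\pm}P_\pm(z)/P_\pm(1/z).
\end{equation}

\begin{rmk}\label{swap}
The substitution $(E,F,\Psi)\mapsto(F,E,-\Psi)$ identifies $\tA(g)$ with $\tA(1/g)$. It changes the sign of $l$ and
preserves $d$ and $\epsilon$. So we may assume $l\ge0$ whenever convenient.
\end{rmk}

\section{Algebra $\tA(g)$ and its universal restricted module}

In this section we express products of currents through symmetric series. From this we obtain an explicit universal
module and a quadratic lower bound for the degree of a word which acts nontrivially on a given vector.

Define elements of $\C[z^{\pm1}][[w]]$ by
$$\zeta_{\pm\pm}(z,w)=z^{-\kappa_\pm}P_\pm(w/z),\qquad \zeta_{\pm\mp}(z,w)=\pm\iota_{z,w}(z-w)^{-1}.$$
By (\ref{fact}) and the usual formula for the delta function,
\begin{equation}\label{zeta}
\zeta_{\pm\pm}(z,w)=g\big((w/z)^{\pm1}\big)\zeta_{\pm\pm}(w,z),\qquad
\zeta_{+-}(z,w)-\zeta_{-+}(w,z)=z^{-1}\delta(w/z).
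\end{equation}
Let $X^\pm(z)$ be any two fields on a space $W$. For $\bc=(c_1,\dots,c_r)\in\{\pm\}^r$, define
$N_\bc(\bz):W\to W((z_1))\cdots((z_r))$ by
\begin{equation}\label{N}
X^{c_1}(z_1)\cdots X^{c_r}(z_r)=\prod_{i<j}\zeta_{c_ic_j}(z_i,z_j)\cdot N_\bc(\bz).
\end{equation}
For $v\in W$, the coefficients of all the $N_\bc(\bz)v$ span the same space as the images of $v$ under words. We also have
\begin{equation}\label{prod}
N_\bc(\bz)N_{\bc'}(\bw)=\prod_{i,j}\zeta_{c_ic'_j}(z_i,w_j)\cdot N_{\bc\bc'}(\bz,\bw).
\end{equation}
If $\bc$ has type $(m,n)$, the scalar factor in (\ref{N}) is homogeneous of degree $-\rho(m,n)$, where
$$\rho(m,n)=\kappa_+\binom m2+\kappa_-\binom n2+mn.$$
Call the pair $X^\pm$ {\em normal} if every $N_\bc(\bz)$ maps $W$ to $W((z_1,\dots,z_r))$ and is unchanged when the pairs
$(c_i,z_i)$ are permuted.

\begin{lem}\label{converse}
Let $X^\pm$ be a normal pair and put $\Psi(w)=w^{-1}N_{+-}(w,w)$. Then (\ref{R1}) and the first relation in (\ref{R3})
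hold. The remaining relations of $\tA(g)$ hold if and only if $\epsilon=1$ or $N_{+-+}(t,t,t)=N_{+--}(t,t,t)=0$.
\end{lem}

\begin{proof}
The first assertion follows from (\ref{zeta}). The same computation of $[E,F]$ in the presence of a third field gives
\begin{align*}
\Psi(t)X^c(w)&=t^{-1}\zeta_{+c}(t,w)\zeta_{-c}(t,w)N_{+-c}(t,t,w),\\
X^c(w)\Psi(t)&=t^{-1}\zeta_{c+}(w,t)\zeta_{c-}(w,t)N_{+-c}(t,t,w).
\end{align*}
Using (\ref{zeta}) again, we get
$$\Psi(t)X^\pm(w)-\iota_{w,t}g\big((w/t)^{\pm1}\big)X^\pm(w)\Psi(t)
=\mp t^{-2-\kappa_\pm}P_\pm(1)\,\delta(w/t)N_{+-\pm}(t,t,t).$$
Since $P_\pm(1)=0$ exactly when $\epsilon=1$, the stated condition is equivalent to (\ref{R2}). Finally, (\ref{R2}) shows
that moving $\Psi(t)$ past $[E(z),F(w)]=\delta(w/z)\Psi(w)$ produces the factor $g(z/t)g(t/w)$, expanded in
$\C[z^{\pm1},w^{\pm1}]((t))$. This factor is $1$ at $z=w$, so $[\Psi(t),\Psi(w)]=0$.
\end{proof}

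\begin{prop}\label{normal}
Let $W$ be a module and let $v\in W$.

{\rm(a)} The pair $X^\pm$ is normal. If $X^{c_i}(z)v\in z^kW[[z]]$ for all $i$, then
$N_\bc(\bz)v\in(z_1\cdots z_r)^kW[[\bz]]$.

{\rm(b)} If $\epsilon=0$, then $N_\bc(\bz)$ vanishes when three of its variables, not all of the same sign, are set equal.
\end{prop}

\begin{proof}
Set
$$T_\bc=\prod_{i<j,\ c_i\ne c_j}\zeta_{c_ic_j}(z_i,z_j)^{-1}\cdot X^{c_1}(z_1)\cdots X^{c_r}(z_r)v.$$
By (\ref{R1}) and $(z-w)[E(z),F(w)]=0$, we can move $X^{c_i}(z_i)$ to the right end in $T_\bc$. Each step contributes
at most a factor in $\C((z_i/z_j))$. So the exponents of $z_i$ are bounded below, and $T_\bc\in W((z_1,\dots,z_r))$.

The homogeneous components of $T_\bc$ are therefore Laurent polynomials. Hence the component of $N_\bc(\bz)v$ of a fixed
degree is the expansion of some $f_\bc\in W\otimes\C(\bz)$. Up to a monomial, its denominator divides
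\begin{equation}\label{den}
\prod_{i<j,\ c_i=c_j}(z_i-z_j)^\epsilon\prod_{s=1}^d(z_i-q_s^{c_i}z_j),
\end{equation}
where signs in exponents are read as $\pm1$. The family $f_\bc$ is invariant under exchanging two adjacent pairs
$(c_i,z_i)$. For different signs this follows from $(z-w)[E(z),F(w)]=0$, and for equal signs it follows from
$\zeta_{cc}(w,z)X^c(z)X^c(w)=\zeta_{cc}(z,w)X^c(w)X^c(z)$. So the family is invariant under all permutations, and $f_\bc$ is
symmetric in the variables of each sign.

A pole along $z_i=q_s^{c_i}z_j$ would now force a pole along $z_i=q_s^{-c_i}z_j$, which (\ref{coprime}) and (\ref{den})
exclude. A symmetric function cannot have a simple pole along $z_i=z_j$. Thus $f_\bc$ is a Laurent polynomial. The scalar
factor in (\ref{N}) has order $0$ in $z_r$, so the exponents of $z_r$ in $f_\bc$ are at least $k$. By permutation invariance
the same holds for every variable. This proves (a).

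By (\ref{R3}), the field $\Psi$ on $W$ is the one in Lemma \ref{converse}, so (b) holds for $r=3$. In general, take
$\bc=(+,-,\pm)$ in (\ref{prod}), set $z_1=z_2=z_3=t$, and cancel the nonzero scalar factor.
\end{proof}

We now construct the universal module. Let
$$S=\C[x_i,y_i\mid i\in\N],\qquad x^+(z)=\sum_{i\ge0}x_iz^i,\qquad x^-(z)=\sum_{i\ge0}y_iz^i.$$
We give the $x_i$ the sign $+$ and the $y_i$ the sign $-$. Define mutually commuting algebra homomorphisms
$\Gamma^c(z):S\to S[z^{\pm1}]$ by $\Gamma^c(z)x^{c'}(w)=\zeta_{cc'}(z,w)x^{c'}(w)$. The fields
$X^c(z)=x^c(z)\Gamma^c(z)$ form a normal pair on $S$, since
\begin{equation}\label{NS}
N_\bc(\bz)=x^{c_1}(z_1)\cdots x^{c_r}(z_r)\,\Gamma^{c_1}(z_1)\cdots\Gamma^{c_r}(z_r).
\end{equation}
If $\epsilon=1$, set $J=0$. If $\epsilon=0$, let $J$ be the ideal generated by the coefficients of $x^+(t)^2x^-(t)$ and
$x^+(t)x^-(t)^2$. The operators $\Gamma^\pm(z)$ preserve $J$, so the fields $X^\pm$ act on $R=S/J$.

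\begin{thm}\label{universal}
The space $R$ is a module, generated by $1$. If $W$ is a module and $v\in W$ satisfies $E(z)v,F(z)v\in W[[z]]$, then there
is a unique homomorphism $\pi_v:R\to W$ with $\pi_v(1)=v$. It is given by
\begin{equation}\label{pi}
\pi_v\big(x^{c_1}(z_1)\cdots x^{c_r}(z_r)\big)=N_\bc(\bz)v.
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{converse} and (\ref{NS}), $R$ is a module. The coefficients of the $N_\bc(\bz)1$ are the monomials, so $1$
generates $R$. By Proposition \ref{normal}(a), formula (\ref{pi}) defines a linear map $S\to W$. It kills $J$ by
Proposition \ref{normal}(b), and it commutes with $X^\pm(z)$ by (\ref{prod}).
\end{proof}

For the degree estimate we need an elementary fact.

\begin{lem}\label{wheel}
Let $f\in W[z_1,\dots,z_m,w_1,\dots,w_n]$ be nonzero and homogeneous. Suppose that $f$ vanishes on all the subspaces
$$z_i=w_j=0,\qquad z_i=z_{i'}=w_j\ \ (i\ne i'),\qquad z_i=w_j=w_{j'}\ \ (j\ne j').$$
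Then $\deg f\ge mn$.
\end{lem}

\begin{proof}
We use induction on $\min(m,n)$. If $f$ is divisible by every $z_i-w_j$, there is nothing to prove. Otherwise we may assume
that $f|_{z_m=w_n=t}\ne0$. This polynomial is divisible by $t\prod_{i<m}(z_i-t)\prod_{j<n}(w_j-t)$. The quotient satisfies
the vanishing conditions in the remaining $z_i,w_j$, and so does each of its coefficients with respect to $t$. Hence
$\deg f\ge m+n-1+(m-1)(n-1)=mn$.
\end{proof}

\begin{prop}\label{estimate}
Put $Q(m,n)=(d-l)m^2+(d+l)n^2+\epsilon(m-n)^2$. For every vector $v$ of a module there is a constant $C$ such that $v$ is
killed by all words of type $(m,n)$ and degree less than $\frac12Q(m,n)-C(m+n)$.
\end{prop}

\begin{proof}
Choose $k$ with $z^kX^\pm(z)v\in zW[[z]]$. Suppose that a word with signs $\bc$, type $(m,n)$ and degree $D$ does not kill
$v$. Then $(z_1\cdots z_{m+n})^kN_\bc(\bz)v$ has a nonzero component of degree $D+\rho(m,n)+k(m+n)$. By Proposition
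\ref{normal}, this component is a polynomial divisible by each variable, and Lemma \ref{wheel} applies to it when
$\epsilon=0$. Thus
$$D\ge(1-\epsilon)mn-\rho(m,n)-k(m+n).$$
The right side differs from $\frac12Q(m,n)$ by a linear form.
\end{proof}

\section{Irreducible restricted $\tA(g)$-modules for $|l|\le d$}

In this section we assume $0\le l\le d$ and determine the irreducible modules. No grading is assumed.

\begin{prop}\label{rigid}
Let $d>0$ and let $W$ be an irreducible module. Then $F=\Psi=0$ on $W$. If $l<d$ or $\epsilon=1$, then $W$ is trivial.
\end{prop}

\begin{proof}
Suppose that $F(z)v\ne0$. By irreducibility $v=av$, where $a$ is a linear combination of words which all contain a
letter $F$. A word in the expansion of $a^s$ has at least $s$ letters $F$, while its length and degree are $O(s)$. Since
$Q(m,n)\ge n^2$, Proposition \ref{estimate} gives $v=a^sv=0$ for large $s$, a contradiction. So $F=\Psi=0$. If $l<d$ or
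$\epsilon=1$, then $Q(m,0)\ge m^2$, and the same argument with nonempty words in $E$ gives $E=0$.
\end{proof}

Next let $l=d>0$ and $\epsilon=0$, so that $\kappa_+=0$. Put
$$\gamma_n=q_1^n+\cdots+q_d^n,\qquad \I=\{n\ge1\mid\gamma_n\ne0\}.$$
Then $\zeta_{++}(z,w)=\exp\big(-\sum_{n\ge1}\gamma_n(w/z)^n/n\big)$. Let $\mathcal P$ be the set of series
\begin{equation}\label{param}
\lambda(z)=uz^k\exp\Big(\sum_{n\ge1,\ n\notin\I}\frac{\lambda_n}{n}z^n\Big),\qquad u\in\C^\times,\ k\in\Z,\ \lambda_n\in\C.
\end{equation}
For $\lambda\in\mathcal P$, let $B(\lambda)$ be the space $\C[b_n\mid n\in\I]$ with $F=\Psi=0$ and
$$E(z)=\lambda(z)\exp\Big(\sum_{n\in\I}\frac{b_n}{n}z^n\Big)\exp\Big(-\sum_{n\in\I}\gamma_nz^{-n}\partial_n\Big),
\qquad \partial_n=\frac{\partial}{\partial b_n}.$$
The product $E(z)E(w)$ is $\zeta_{++}(z,w)$ times the usual normally ordered product, so $B(\lambda)$ is a module.

To compare these modules with $R$, let $S^+=R/(y_0,y_1,\dots)=\C[x_0,x_1,\dots]$ and $\widehat S=S^+[x_0^{-1}]$. Writing
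$x^+(z)=x_0\exp(\sum_{n\ge1}b_nz^n/n)$, we have
$$\widehat S=\mathcal O[b_n\mid n\in\I],\qquad\text{where }\ \mathcal O=\C[x_0^{\pm1}][b_n\mid n\notin\I].$$
In these coordinates $\Gamma^+(z)=\exp(-\sum_{n\in\I}\gamma_nz^{-n}\partial_n)$. So $\widehat S$ is a module containing $S^+$.
The algebra $\mathcal O$ has countable dimension, so each of its maximal ideals $\mathfrak m$ has the form
$(x_0-u,\ b_n-\lambda_n)$. The quotients $\widehat S/\mathfrak m\widehat S$ are thus exactly the $B(\lambda)$ with $k=0$, and
$S^+$ maps onto each of them. Let $\mathcal W$ be the algebra of operators on $\widehat S$ generated by all $b_n$ and by the
$\partial_n$ with $n\in\I$.

\begin{lem}\label{density}
Let $f\in\widehat S$ and $\theta\in\mathcal W$. For all large $m$, the vector $x_0^m\theta f$ lies in the submodule generated
by $f$.
\end{lem}

\begin{proof}
The algebra $\mathcal W$ is spanned by the monomials $b_\mu\partial_\nu$, where $\mu,\nu$ are partitions and the parts of
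$\nu$ lie in $\I$. Let $p_\mu$ denote the usual product of power sums. By (\ref{NS}),
$$N_{+\cdots+}(z_1,\dots,z_m)f=\sum_{\mu,\nu}C_{\mu\nu}\,p_\mu(\bz)\,p_\nu(\bz^{-1})\;x_0^mb_\mu\partial_\nu f,$$
with nonzero constants $C_{\mu\nu}$. Only finitely many $\nu$ contribute. So the component of a given degree $|\mu|-|\nu|$
involves a finite set of pairs $(\mu,\nu)$, which does not depend on $m$.

It suffices to show that the corresponding Laurent polynomials $p_\mu(\bz)p_\nu(\bz^{-1})$ are linearly independent for
large $m$. The $2s$ elements $p_i(\bz),p_i(\bz^{-1})$ with $1\le i\le s$ generate the same algebra as
$\sigma_1,\dots,\sigma_s,\sigma_{m-1}/\sigma_m,\dots,\sigma_{m-s}/\sigma_m$, where the $\sigma_i$ are the elementary
symmetric polynomials. Hence they are algebraically independent for $m>2s$.
\end{proof}

\begin{thm}\label{fock}
Let $l=d>0$ and $g(1)=1$. The modules $B(\lambda)$, $\lambda\in\mathcal P$, are irreducible and pairwise non-isomorphic.
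Every nontrivial irreducible module is isomorphic to one of them.
\end{thm}

\begin{proof}
When $F=\Psi=0$, the relations are preserved if $E(z)$ is multiplied by a power of $z$. We use this to normalize $k$.

For $k=0$, Lemma \ref{density} shows that every submodule of $B(\lambda)$ is stable under $\mathcal W$. Hence all the
$B(\lambda)$ are irreducible.

Let $0\ne f\in B(\lambda)$. Since $\Gamma^+(z)f\in f+z^{-1}B(\lambda)[z^{-1}]$, the order of $E(z)f$ is at most $k$. Equality
holds exactly when $\Gamma^+(z)f=f$, that is, when $f$ is constant. So the module determines $k$ and the line $\C1$. For $k=0$
it then determines the kernel $S^+\cap\mathfrak m\widehat S$ of the map $S^+\to B(\lambda)$ with $1\mapsto1$. This kernel
determines $\mathfrak m$, and hence $\lambda$.

Now let $W$ be irreducible and nontrivial. By Proposition \ref{rigid}, $F=\Psi=0$. We claim that the order of $E(z)v$ is
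bounded above for $0\ne v\in W$. Fix $v_0$ with $E(z)v_0\ne0$, and write $v_0=av_0$ with $a$ a linear combination of nonempty
words in $E$. Choose $k_0$ such that the degree of each of these words is at most $k_0$ times its length. Suppose that
$v\ne0$ and $E(z)v\in z^kW[[z]]$ with $k>k_0$. By Proposition \ref{normal}(a) and $\rho(m,0)=0$, all words of length $m$ and
degree less than $km$ kill $v$. Write $v_0=a'v$. The words in $a^sa'$ have length $m\ge s$ and degree at most $k_0m+C$, with
$C$ independent of $s$. So $v_0=a^sa'v=0$ for large $s$. This contradiction proves the claim.

Choose $v\ne0$ for which the order is maximal, and normalize this order to be $0$. By Theorem \ref{universal}, $\pi_v$ induces
an isomorphism $S^+/K\simeq W$ for a maximal submodule $K$. No power of $x_0$ lies in $K$. Indeed, suppose that $x_0^s\in K$
with $s\ge1$ minimal. Since $E(z)x_0^{s-1}=x^+(z)x_0^{s-1}$, the nonzero vector $v'=\pi_v(x_0^{s-1})$ satisfies
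$E(z)v'\in zW[[z]]$, contrary to the choice of $v$.

Set $\widehat K=\{f\in\widehat S\mid x_0^mf\in K\text{ for all large }m\}$. This subspace is stable under $x_0^{\pm1}$ and
does not contain $1$. By Lemma \ref{density}, it contains $K$ and is stable under $\mathcal W$. So $\widehat K$ is a proper
ideal of $\mathcal O[b_n\mid n\in\I]$ which is stable under the $\partial_n$, $n\in\I$. Such an ideal is generated by its
intersection with $\mathcal O$. Hence $K\subset\mathfrak m\widehat S$ for some maximal ideal $\mathfrak m$ of $\mathcal O$.
Then $W$ maps onto $\widehat S/\mathfrak m\widehat S$, and this map is an isomorphism.
\end{proof}

For example, if $g(z)=z(1-qz)/(z-q)$ with $q\ne0,\pm1$, then the nontrivial irreducible modules are the $B(uz^k)$ with
$(u,k)\in\C^\times\times\Z$.

There remains the case $l=d=0$, where $g=\pm1$. The arguments here are classical, and we include them for completeness.
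Let $\Lambda$ be the Fock module of the Clifford algebra with generators $E_n,F'_n$, whose only nonzero anticommutators are
$[E_n,F'_{-n}]_+=1$. Its vacuum is killed by $E_n$ and $F'_{n+1}$ for $n\ge0$. Let $\tau$ be the parity operator fixing the
vacuum. For $\lambda\in\C((z))^\times$, the formulas $F(z)=\lambda(z)F'(z)\tau$ and $\Psi(z)=\lambda(z)\tau$ make $\Lambda$
a restricted $\tA(-1)$-module $\Lambda(\lambda)$.

\begin{prop}\label{constant}
{\rm(a)} For $g=-1$, the nontrivial irreducible modules are the $\Lambda(\lambda)$, and these are pairwise non-isomorphic.

{\rm(b)} For $g=1$, the irreducible modules are the one-dimensional modules with $\Psi=0$ and $E(z),F(z)\in\C((z))$, and
the modules
$$\C[E_{-n},F'_{-n}\mid n>k]\otimes U,\qquad F(z)=\lambda(z)F'(z),\quad\Psi(z)=\lambda(z).$$
Here $\lambda\in\C((z))^\times$, $k\in\N$, $[E_m,F'_n]=\delta_{m+n,0}$, and $U$ is an irreducible module for the Weyl algebra
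generated by $E_n,F'_n$ with $|n|\le k$, on which $E_n,F'_n$ act as zero for $n>k$.
\end{prop}

\begin{proof}
Multiplying a field by an element of $\C((z))^\times$ does not change its invariant subspaces. Let $W$ be irreducible.

(a) If $\Psi=0$, then each $E_n$ and each $F_n$ has square zero, and its kernel is a submodule. So $W$ is trivial. Otherwise,
some $\Psi_k$ is injective, because its kernel is a submodule. All $\Psi_m\Psi_n$ are central and hence scalar. Thus
$\Psi(z)=\lambda(z)\tau$, where $\tau$ is an involution anticommuting with $E$ and $F$. The pair $(\lambda,\tau)$ is unique
up to a common sign, so $F'(z)=\lambda(z)^{-1}F(z)\tau$ is determined by $W$. The fields $E,F'$ satisfy the Clifford relations.

The operators $E_n,F'_{n+1}$ for $n\ge0$ anticommute, and almost all of them kill any given vector. So their common kernel is
nonzero. It contains an eigenvector of $\tau$, which generates a $\tau$-stable copy of $\Lambda$. Hence $W=\Lambda$, and
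exactly one choice of the sign makes $\tau$ fix the vacuum. Conversely, each $\Lambda(\lambda)$ is irreducible since
$\Lambda$ is.

(b) The central field $\Psi$ acts as some $\lambda\in\C((z))$. If $\lambda=0$, all modes commute and $\dim W=1$. Otherwise put
$F'=\lambda^{-1}F$, and choose $k$ such that the common kernel $U$ of the $E_n,F'_n$ with $n>k$ is nonzero. These operators
act as partial derivatives on $\C[E_{-n},F'_{-n}\mid n>k]\otimes U$. So this space embeds in $W$, and its submodules
correspond to the submodules of $U$ over the Weyl algebra. This gives both directions.
\end{proof}

\section{Associative algebra $Z(g)$ and $\N$-graded modules}

In this section $g$ is arbitrary. We compute the algebra acting on the degree zero subspaces of $\N$-graded modules. We then
use it to answer the question of \cite{LTW} and to treat the range $|l|>d$.

Let $\widetilde S=\C[x_i,y_i\mid i\in\Z]\supset S$. For a monomial $\xi=x_{i_1}\cdots x_{i_m}y_{j_1}\cdots y_{j_n}$, we call
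$[\xi]=(m,n)$ its type and $m+n$ its length. Let $|\xi|$ be the sum of its indices, and set
$$\deg\xi=|\xi|-\rho(m,n).$$
We have $\rho(\mu+\nu)=\rho(\mu)+\rho(\nu)+\beta(\mu,\nu)$, where
$$\beta\big((m,n),(m',n')\big)=\kappa_+mm'+\kappa_-nn'+mn'+nm'.$$
For $\xi$ as above and a monomial $\eta$ of type $(m',n')$, define
\begin{equation}\label{star}
\xi*\eta=(-1)^{nm'}\prod_{s=1}^mx_{i_s+\kappa_+m'+n'}\prod_{s=1}^ny_{j_s+m'+\kappa_-n'}\cdot\eta.
\end{equation}
This is an associative product on $\widetilde S$, and $\deg(\xi*\eta)=\deg\xi+\deg\eta$. Divisibility will always refer to
the commutative product.

\begin{definition}
A monomial is {\em admissible} if all its divisors have nonnegative degree. An admissible monomial $\xi\ne1$ of degree zero is
{\em primitive} if its only divisors of degree zero are $1$ and $\xi$.
\end{definition}

Admissible monomials lie in $S$, since $\deg x_i=\deg y_i=i$. If $\xi'$ divides $\xi$, then $\xi'*\eta$ divides $\xi*\eta$.
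Consequently,
\begin{equation}\label{factor}
\text{if $\deg\eta=0$ and $\xi*\eta$ is admissible, then $\xi$ and $\eta$ are admissible.}
\end{equation}
So the admissible monomials of degree zero form a basis of an associative algebra $\widehat Z$, whose product is $*$ with
non-admissible monomials replaced by $0$.

Let $I$ be the ideal of $S$ spanned by the non-admissible monomials. We regard $S/I$ also as a quotient of $\widetilde S$.
For $k\ge1$, let $\partial_k^\pm$ be the derivation of $S$ with $\partial_k^\pm x^\pm(w)=w^kx^\pm(w)$ and
$\partial_k^\pm x^\mp(w)=0$. It preserves types and lowers degrees by $k$, so it preserves $I$. Each $\zeta_{cc'}(z,w)$ is a
signed power of $z$ times the exponential of a power series in $w/z$ without constant term. Hence there are linear
combinations $\Delta_k^c$ of $\partial_k^+$ and $\partial_k^-$ such that, for $\eta$ of type $(m',n')$,
\begin{equation}\label{gamma}
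\begin{aligned}
\Gamma^+(z)\eta&=z^{-\kappa_+m'-n'}\exp\Big(\sum_kz^{-k}\Delta_k^+\Big)\eta,\\
\Gamma^-(z)\eta&=(-1)^{m'}z^{-m'-\kappa_-n'}\exp\Big(\sum_kz^{-k}\Delta_k^-\Big)\eta.
\end{aligned}
\end{equation}
It follows that $X^\pm_k$ has degree $-k$ and preserves $I$. Thus $R$ is a $\Z$-graded module and
$$\overline R=S/(I+J)$$
is an $\N$-graded module. Put $\tilde x^+(z)=\sum_{i\in\Z}x_iz^i$ and $\tilde x^-(z)=\sum_{i\in\Z}y_iz^i$. By (\ref{NS}) and
(\ref{gamma}), for every $\eta\in S$ we have in $S/I$
\begin{equation}\label{Nstar}
N_\bc(\bz)\eta=\big(\tilde x^{c_1}(z_1)\cdots\tilde x^{c_r}(z_r)\big)*\exp\Big(\sum_{i,k}z_i^{-k}\Delta_k^{c_i}\Big)\eta.
\end{equation}

Define $Z(g)=\overline R[0]$. Thus $Z(g)=\widehat Z$ if $g(1)=-1$, and $Z(g)$ is the quotient of $\widehat Z$ by the image of
$J[0]$ if $g(1)=1$. It depends only on $l$, $d$ and $g(1)$.

\begin{thm}\label{zhu}
The product $*$ makes $Z(g)$ an associative algebra. For every $\N$-graded module $W$, the space $W[0]$ is a $Z(g)$-module
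under $\xi\cdot v=\pi_v(\xi)$, and every $Z(g)$-module arises in this way. The assignment $W\mapsto W[0]$ is a bijection from
the isomorphism classes of irreducible $\N$-graded modules with $W[0]\ne0$ to those of irreducible $Z(g)$-modules. These
graded modules remain irreducible and pairwise non-isomorphic when the grading is forgotten.
\end{thm}

\begin{proof}
Let $v\in W[0]$. The homomorphism $\pi_v$ preserves degrees, so it kills every monomial $\eta\in S$ of negative degree. We show
by induction on $|\eta|$ that it kills $S\eta$. By (\ref{NS}) and (\ref{gamma}), $N_\bc(\bz)\eta$ is a signed monomial in $\bz$
times $x^{c_1}(z_1)\cdots x^{c_r}(z_r)\eta$, plus terms with coefficients in ideals $S\eta'$, where $[\eta']=[\eta]$ and
$|\eta'|<|\eta|$. The map $\pi_v$ kills $N_\bc(\bz)\eta$, and it kills the extra terms by induction. So it kills $S\eta$.

Thus $\pi_v$ factors through $\overline R$, and $W[0]$ is identified with the space of graded homomorphisms
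$\overline R\to W$. Therefore $\xi\cdot\eta=\pi_\eta(\xi)$ makes $Z(g)$ the opposite of the algebra of graded endomorphisms of
$\overline R$. Moreover $\overline R$ is a right $Z(g)$-module and $W[0]$ is a left $Z(g)$-module. If $\deg\eta=0$, then
$\partial_k^\pm\eta\in I$, and (\ref{Nstar}) gives $\pi_\eta(\xi)=\xi*\eta$.

For a $Z(g)$-module $U$, the $\N$-graded module $\overline R\otimes_{Z(g)}U$ has degree zero subspace $U$ and is generated by
it. Let $L(U)$ be its quotient by the largest graded submodule meeting $U$ trivially. If a nonzero vector of $L(U)$ has its
highest component in degree $D$, then some word of degree $-D$ sends it to a nonzero vector of $U$. Hence $U$ is the common
kernel of all words of negative degree, and $L(U)$ is irreducible as an ungraded module if $U$ is irreducible. Conversely, let
$W$ be irreducible as a graded module, with $W[0]\ne0$. Then $\pi_v$ is onto for each nonzero $v\in W[0]$. So $W[0]$ is
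irreducible, and the natural map $\overline R\otimes_{Z(g)}W[0]\to W$ induces $L(W[0])\simeq W$.
\end{proof}

Note that $x_0$ and $y_0$ act on $W[0]$ as $E_0$ and $F_0$.

\begin{prop}\label{five}
If $|l|<d$, then $Z(g)$ is the five-dimensional local algebra
$$\C\langle E_0,F_0\rangle/(E_0^2,\ F_0^2,\ E_0F_0E_0,\ F_0E_0F_0).$$
\end{prop}

\begin{proof}
Let $f$ be the component of degree $\rho(m,n)$ of $\prod_{i\le m}x^+(z_i)\prod_{j\le n}x^-(w_j)\in\overline R[[\bz,\bw]]$.
Its coefficients span the part of $Z(g)$ of type $(m,n)$. As $\deg x_0y_0=-1$, the polynomial $f$ vanishes on each subspace
$z_i=w_j=0$. Suppose that $f\ne0$. Each monomial of $f$ is divisible by all $z_i$ or by all $w_j$, so
$\rho(m,n)\ge\min(m,n)$. If $\epsilon=0$, Lemma \ref{wheel} gives $\rho(m,n)\ge mn$. For both values of $\epsilon$ we obtain
$$(d-l)\binom m2+(d+l)\binom n2+\epsilon\binom{|m-n|}2\le0.$$
Hence $m,n\le1$. The ideal $J$ is zero in these types. The admissible monomials of degree zero in them are $1$, $x_0$, $y_0$,
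$x_1y_0=x_0*y_0$ and $x_0y_1=-y_0*x_0$.
\end{proof}

Assume for the moment that $l=0$, and put $\alpha=g(0)$. The algebra $A[\alpha]$ of \cite{LTW} has generators
$E_0,F_0,\Psi_0$ and relations $[E_0,F_0]=\Psi_0$ and
$$E_0^2=\alpha^{-1}E_0^2,\qquad F_0^2=\alpha F_0^2,\qquad\Psi_0E_0=\alpha^{-1}E_0\Psi_0,\qquad\Psi_0F_0=\alpha F_0\Psi_0.$$
For an $A[\alpha]$-module $U$, the module $M(U)$ constructed there is the universal $\N$-graded module equipped with an
$A[\alpha]$-homomorphism $U\to M(U)[0]$. The question in \cite[Remark 5.12]{LTW} is whether this map is bijective.

\begin{cor}\label{question}
Let $l=0$, and let $\mathfrak k$ be the ideal of $A[\alpha]$ generated by $E_0^2$, $F_0^2$, $E_0F_0E_0$ and $F_0E_0F_0$. Then
$M(U)[0]=U$ if $g$ is constant, and $M(U)[0]=U/\mathfrak kU$ otherwise. The map $U\to M(U)[0]$ is bijective for all $U$ if and
only if $g$ is constant or $\alpha\ne\pm1$. In the remaining cases, $M(U)=0$ for every nontrivial irreducible $U$.
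\end{cor}

\begin{proof}
Let $g=\alpha=\pm1$. Then $A[\alpha]$ is the enveloping algebra of a three-dimensional color Lie algebra with commutation factor
$\alpha^{mm'+nn'}$, and $\tA(g)$ is the enveloping algebra of its loop algebra. So $M(U)$ is an induced module, and the
P-B-W theorem for color Lie algebras \cite{Sch} gives $M(U)[0]=U$. It also shows that $A[\pm1]$ is infinite-dimensional.

If $g$ is not constant, then $Z(g)=A[\alpha]/\mathfrak k$ by Proposition \ref{five}. The module
$\overline R\otimes_{Z(g)}(U/\mathfrak kU)$ has the universal property of $M(U)$, which gives the formula for $M(U)[0]$.
For $\alpha\ne\pm1$ we have $E_0^2=0$ and $E_0F_0E_0=\Psi_0E_0=\alpha^{-1}E_0\Psi_0=-\alpha^{-1}E_0F_0E_0$, and similarly for
$F_0$. So $\mathfrak k=0$. For $\alpha=\pm1$ we have $\mathfrak k\ne0$ by dimension. Finally, $Z(g)$ is local, so
$\mathfrak kU=U$ for each nontrivial irreducible $U$.
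\end{proof}

We return to general $g$, and show that $\widehat Z$ is a monomial algebra.

\begin{prop}\label{monomial}
{\rm(a)} Let $\xi,\eta$ be admissible of degree zero. Then $\xi*\eta$ is admissible if and only if, for each sign, no shifted
index of $\xi$ in (\ref{star}) is smaller than an index of $\eta$.

{\rm(b)} Up to sign, every admissible monomial of degree zero is a $*$-product of primitive monomials in exactly one way. Thus
$\widehat Z$ is the free algebra on the primitive monomials, modulo the span of the non-admissible products.
\end{prop}

\begin{proof}
A divisor of degree zero of an admissible monomial must consist of the variables with the smallest indices of each sign.
Otherwise, exchanging one variable would give a divisor of negative degree. This proves that the condition in (a) is necessary.

Assume the condition. A divisor of $\xi*\eta$ of least degree for its type also uses the smallest indices. So it is the product
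of a divisor $\eta'$ of $\eta$ and the shift of a divisor $\xi'$ of $\xi$, where no sign occurs in both $\xi'$ and
$\eta/\eta'$. Its degree is $\deg\xi'+\deg\eta'+\beta([\xi'],[\eta/\eta'])$. Only the terms $mn'+nm'$ of $\beta$ contribute, so
this degree is nonnegative. This proves (a).

Let $\xi\ne1$ be admissible of degree zero. We claim that its divisors of degree zero form a chain under divisibility. If not,
then by the first paragraph two of them have types $(a,b')$ and $(a',b)$ with $a<a'$ and $b<b'$. Their greatest common divisor
and least common multiple have types $(a,b)$ and $(a',b')$. The degrees of these two divisors of $\xi$ add up to
$-(a'-a)(b'-b)<0$, which is impossible.

Hence $\xi$ has exactly one primitive divisor $\theta$, and $\theta$ must be the rightmost factor of any factorization. We have
$\xi=\pm\xi'*\theta$ for a unique monomial $\xi'$, which is admissible of degree zero by (\ref{factor}). Now (b) follows by
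induction on the length.
\end{proof}

\begin{rmk}
For $g(z)=z$, a monomial $x_{i_1}\cdots x_{i_m}$ with $i_1\le\cdots\le i_m$ is admissible of degree zero exactly when
$i_1+\cdots+i_k\ge\binom k2$ for all $k$, with equality for $k=m$. These are Landau's conditions \cite{La} for the score
sequence of a tournament.
\end{rmk}

\begin{thm}\label{wild}
Let $|l|>d$. Then $Z(g)$ maps onto a free associative algebra $\mathcal F$ on a countably infinite set of generators. Hence
$U\mapsto L(U)$ embeds the set of isomorphism classes of irreducible $\mathcal F$-modules in that of irreducible modules.
If $U$ is finite-dimensional and almost all generators of $\mathcal F$ act on it as zero, then every homogeneous subspace of
$L(U)$ is finite-dimensional.
\end{thm}

\begin{proof}
By Remark \ref{swap} we may assume $l>d$, so that $\kappa_+\ge0$. We define monomials $\theta_j$ for $j>l$.

{\em Case 1: $\kappa_+>0$.} Put $\theta_j=(x_{j\kappa_+})^{2j+1}$. Its divisor of length $a$ has degree
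$\kappa_+a(2j+1-a)/2$, so $\theta_j$ is primitive. In $\theta_{j_r}*\cdots*\theta_{j_1}$, the factor $\theta_{j_i}$ contributes
the index $\kappa_+\big(j_i+\sum_{s<i}(2j_s+1)\big)$.

{\em Case 2: $\kappa_+=0$.} Here $\epsilon=1$, $l=d+1$ and $\kappa_-=-2l$. Put $\theta_j=x_1^{2j+2l}y_j^2$. For $b=0,1,2$, the
degree of $x_1^ay_j^b$ is $a$, $j$ and $2j+2l-a$, respectively. So $\theta_j$ is primitive. In
$\theta_{j_r}*\cdots*\theta_{j_1}$, the factor $\theta_{j_i}$ contributes the $x$-index $2i-1$ and the $y$-index
$j_i+\sum_{s<i}(2j_s-2l)$.

In both cases the indices increase strictly with $i$. By Proposition \ref{monomial}(a), all products of the $\theta_j$ are
admissible. By Proposition \ref{monomial}(b), sending the other primitive monomials to $0$ defines a homomorphism from
$\widehat Z$ onto the free algebra $\mathcal F$ on the $\theta_j$. If $\epsilon=0$, we are in Case 1. Then this homomorphism
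kills every monomial involving a $y_j$, and so it kills the image of $J[0]$. In view of Theorem \ref{zhu}, the first two
assertions follow.

Now let $U$ be as in the last assertion. Call a $*$-product {\em active} if its factors are among the finitely many
$\theta_j$ that act nontrivially on $U$. The multiplicity of a variable in an active product is uniformly bounded, since the
indices increase strictly from factor to factor.

{\em Claim.} For each $D$ there is a constant $C_D$ such that every divisor $\xi$ of an active product $\Theta$, of degree $D$
and length greater than $C_D$, is divisible by the rightmost factor $\theta$ of $\Theta$.

Suppose that $\theta$ does not divide $\xi$. Then some variable of $\theta$ divides $\Theta/\xi$. Substituting it for any
variable of the same sign in $\xi$ gives a divisor of $\Theta$, which has nonnegative degree. So the indices of that sign in
$\xi$ are bounded in terms of $D$, and hence so is their number. In Case 1 this proves the claim. In Case 2, let
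$[\xi]=(m,n)$. One of $m,n$ is bounded, so $|\xi|=D+\rho(m,n)\le D+mn$ grows at most linearly in $m+n$. But $|\xi|$ grows at
least quadratically in $m+n$, because multiplicities are bounded. So $m+n$ is bounded, and the claim is proved.

Let $\chi:\widetilde S\to\End\,U$ be the linear map sending each admissible monomial of degree zero to its action on $U$, and
all other monomials to $0$. It is supported on the active products. By (\ref{factor}),
$\chi(\omega*\theta_j)=\chi(\omega)\chi(\theta_j)$ for all $\omega\in\widetilde S$. Set
$$K=\Big\{\sum_i\xi_i\otimes u_i\in S\otimes U\ \Big|\ \sum_i\chi(\omega*\xi_i)u_i=0\text{ for all }\omega\in\widetilde S\Big\}.$$
If a monomial $\xi$ divides no active product, then $\xi\otimes U\subset K$. In particular $S[D]\otimes U\subset K$ for $D<0$.
If $\xi'*\theta_j$ is admissible, then $(\xi'*\theta_j)\otimes u-\xi'\otimes\theta_ju\in K$. By the claim and induction on the
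length, $S[D]\otimes U$ is spanned modulo $K$ by the $\xi\otimes u$ with $\xi$ of length at most $C_D$. There are only finitely
many such monomials of degree $D$. So $K$ meets each $S[D]\otimes U$ in a subspace of finite codimension.

Let $K_D$ consist of those $w\in S[D]\otimes U$ such that $\partial w\in K$ for every monomial $\partial$ in the
$\partial_k^\pm$. Only finitely many $\partial$ lower degrees by at most $D$, so $K_D$ has finite codimension in
$S[D]\otimes U$. By (\ref{Nstar}), the image of any $w\in K_D$ in $\overline R\otimes_{Z(g)}U$ generates a graded submodule which
meets $U$ trivially. Hence $L(U)[D]$ is a quotient of the finite-dimensional space $(S[D]\otimes U)/K_D$.
\end{proof}

\section{$\phi$-coordinated modules for $V_{\A(h)}$}

In this section $h(t)\in\C[[t]]$ is any series with $h(t)h(-t)=1$. We first describe the module category when Theorem
\ref{LTW}(c) does not apply, and then we assemble our results.

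\begin{lem}\label{irrational}
Let $u,v$ be vectors of a weak quantum vertex algebra $V$ such that
$$Y(u,z)Y(v,w)=s(w-z)Y(v,w)Y(u,z),$$
where $s(t)\in\C[[t]]$ is invertible and is not a rational function of $e^t$. Then
$Y_W(u,z)Y_W(v,w)=Y_W(v,w)Y_W(u,z)=0$ on every $\phi$-coordinated $V$-module $W$.
\end{lem}

\begin{proof}
Let $\D$ be the translation operator of $V$. Applying the relation to ${\bf 1}$ gives the skew symmetry
$Y(u,t)v=s(-t)e^{t\D}Y(v,-t)u$. Taking ${\bf 1}$ as the second vector in (\ref{assoc}) gives $Y_W(e^{t\D}a,w)=Y_W(a,we^t)$ for
$a\in V$. Hence
$$Y_W(Y(u,t)v,w)=s(-t)\,Y_W(Y(v,-t)u,we^t).$$
For large $k$ put $G(z,w)=(z-w)^kY_W(u,z)Y_W(v,w)$ and $H(z,w)=(z-w)^kY_W(v,w)Y_W(u,z)$. Both lie in $\Hom(W,W((z,w)))$, and
(\ref{assoc}) turns the last identity into $G(we^t,w)=s(-t)H(we^t,w)$.

Apply this to a vector, take the coefficient of a power of $w$, and apply a linear functional on $W$. We get
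$a(e^t)=s(-t)b(e^t)$ with Laurent polynomials $a,b$. The assumption on $s$ forces $a=b=0$. Thus $G=H=0$, and we may cancel
$(z-w)^k$.
\end{proof}

\begin{thm}\label{degenerate}
Suppose that $h$ is not a rational function of $e^t$. Then (\ref{dict}) identifies the category of $\phi$-coordinated
$V_{\A(h)}$-modules with the category of vector spaces with fields $E,F,\Psi$ such that
\begin{equation}\label{deg}
[E(z),F(w)]=\delta(w/z)\Psi(w),\qquad a(z)b(w)=0
\end{equation}
for all $a,b\in\{E,F,\Psi\}$ other than the pairs $(E,F)$ and $(F,E)$. Its only irreducible object is the trivial module.
\end{thm}

\begin{proof}
Let $W$ be a $\phi$-coordinated module. By (\ref{RV}) we have $e_0f=\psi$ and $e_nf=0$ for $n\ge1$, so (\ref{comm}) gives the
commutator in (\ref{deg}). Lemma \ref{irrational} gives the vanishing of all the listed products except $\Psi(z)\Psi(w)$.
That one vanishes because $\Psi(z)[E(t),F(w)]=0$.

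Conversely, a space $W$ with fields satisfying (\ref{deg}) is a restricted $\tA(1)$-module. Let $K_W$ be as in Theorem
\ref{LTW}(b), so that the last line of (\ref{RV}) holds on $K_W$. If $a(z)b(w)=0$ on $W$, then $Y(a,t)b=0$ in $K_W$ by
(\ref{assoc}). Weak associativity then gives $Y(a,z)Y(b,w)=0$. So both sides of each of the first four relations in (\ref{RV})
vanish on $K_W$, whatever $h$ is. By Theorem \ref{LTW}(a), $W$ becomes a $\phi$-coordinated $V_{\A(h)}$-module satisfying
(\ref{dict}). Since $e,f,\psi$ generate $V_{\A(h)}$, this structure is unique, and the two categories have the same morphisms.

Finally, (\ref{deg}) implies that every word of length three acts as zero. In a nontrivial irreducible module there would be a
nonzero vector $v$ with $v=av$, where $a$ is a linear combination of nonempty words. Then $v=a^3v=0$, a contradiction.
\end{proof}

We can now state the main theorem of the paper. For $l<0$, the modules $B(\lambda)$ are understood through Remark \ref{swap}.

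\begin{thm}\label{main}
Let $h(t)\in\C[[t]]$ satisfy $h(t)h(-t)=1$. If $h$ is not a rational function of $e^t$, then the trivial module is the only
irreducible $\phi$-coordinated $V_{\A(h)}$-module. Suppose that $h(t)=g(e^t)$, where $g$ is rational, has order $l$ at $0$,
and has $d$ zeros in $\C^\times$. Then the irreducible $\N$-graded $\phi$-coordinated $V_{\A(h)}$-modules $W$ with
$W[0]\ne0$ correspond bijectively to the irreducible $Z(g)$-modules. Without any grading assumption, the following hold.
\begin{enumerate}
\item[\rm(a)] If $|l|<d$, or if $|l|=d>0$ and $g(1)=-1$, then only the trivial module is irreducible.
\item[\rm(b)] If $|l|=d>0$ and $g(1)=1$, then the nontrivial irreducible modules are the pairwise non-isomorphic modules
$B(\lambda)$, with $\lambda$ as in (\ref{param}).
\item[\rm(c)] If $l=d=0$, then $g=\pm1$, and the irreducible modules are those of Proposition \ref{constant}.
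\item[\rm(d)] If $|l|>d$, then for every countably generated algebra $\mathcal B$ there is an injection $U\mapsto L(U)$ from the
isomorphism classes of irreducible $\mathcal B$-modules to those of irreducible $\phi$-coordinated $V_{\A(h)}$-modules. Each
$L(U)$ is $\N$-graded with $L(U)[0]=U$. If $\mathcal B$ is finitely generated, the injection can be chosen so that $L(U)$ has
finite-dimensional homogeneous subspaces whenever $\dim U<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion is part of Theorem \ref{degenerate}. If $h(t)=g(e^t)$, then $g(z)g(1/z)=1$, and Theorem \ref{LTW}(c) reduces
everything to restricted $\tA(g)$-modules. The statement on graded modules is Theorem \ref{zhu}. In view of Remark \ref{swap},
parts (a), (b) and (c) are Proposition \ref{rigid}, Theorem \ref{fock} and Proposition \ref{constant}. For (d), write
$\mathcal B$ as a quotient of $\mathcal F$, sending almost all generators to zero if $\mathcal B$ is finitely generated, and apply
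Theorem \ref{wild}.
\end{proof}

\begin{rmk}
The theorem gives a complete list of the irreducible modules except when $g=1$ or $|l|>d$. For $g=1$, such a list would amount to
a classification of the irreducible modules of Weyl algebras of arbitrarily large rank. For $|l|>d$, it would contain a
classification of the irreducible modules of all countably generated algebras. In the latter range we have parametrized only the
$\N$-graded irreducible modules.
\end{rmk}

\end{document}
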